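\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath,geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]

\title{A Short Proof that Manifolds Have Forbidden Homological Minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Avvakumov, Bin and Goaoc extends the homological van Kampen--Flores
theorem from $\R^d$ to compact, $(\lceil d/2\rceil-1)$-connected PL manifolds with
bounded middle Betti number. It carries Helly-type theorems over to set systems on these
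manifolds. We give a short proof that works directly with singular chains and needs only
the cross product and the Thom isomorphism. The proof also yields more:
\begin{itemize}
\item It applies to topological manifolds, with no assumption of connectivity or compactness.
\item The number of vertices of the forbidden minor is linear in the Betti number. In odd
dimension it can be taken independent of the manifold.
\end{itemize}
\end{abstract}

\section{Introduction}

Many intersection properties of convex sets persist for sets whose intersections have
small Betti numbers. One way to prove this is to show that a counterexample would let one
draw some simplicial complex in the ambient space, in a homological sense, although no such
drawing exists~\cite{hellyBetti,patakova,steppingUp}. All that this method asks of the space
is one such complex, called a \emph{forbidden homological minor}.

\medskip

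Motivated by a conjecture of Kalai and Meshulam on fractional Helly theorems, Avvakumov,
Bin and Goaoc~\cite{ABG} found forbidden homological minors for highly connected
manifolds. The purpose of this note is to give a simpler proof of their theorem.

\subsection{Context and motivation}

We first recall the theorem and the work that surrounds it. All chains, homology groups and
Betti numbers $\beta_i$ have coefficients in $\Z_2$.

\subsubsection{Homological background: homological minors}

The \emph{support} of a singular chain is the union of the images of its simplices. Let $K$
be a simplicial complex and $X$ a topological space. A \emph{homological almost-embedding}
of $K$ into $X$ is a chain map $a$ from the simplicial chains of $K$ to the singular chains
of $X$ such that
\begin{itemize}
\item for every vertex $v$, the chain $a(v)$ consists of an odd number of points, and
\item for any two disjoint faces $\sigma,\tau$, the chains $a(\sigma)$ and $a(\tau)$ have
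disjoint supports.
\end{itemize}
If one exists, $K$ is a \emph{homological minor} of $X$. This property passes to
subcomplexes of $K$ and to spaces containing $X$. Write $\Delta_N^{(k)}$ for the $k$-skeleton
of the $N$-dimensional simplex. The homological van Kampen--Flores
theorem~\cite[Corollary~14]{hellyBetti} says that $\Delta_{2k+2}^{(k)}$ is not a homological
minor of $\R^{2k}$. Here is its extension to manifolds.

\begin{theorem}[{\cite[Theorem~2]{ABG}}]\label{t:ABG}
Given integers $d\ge3$ and $b$, there is an integer $N=N(d,b)$ with the following property.
If $\M$ is a compact, $(\lceil d/2\rceil-1)$-connected PL $d$-manifold, possibly with boundary,
and $\beta_{\lceil d/2\rceil}(\M)\le b$, then $\Delta_N^{(\lceil d/2\rceil)}$ is not a homological
minor of $\M$.
\end{theorem}

\noindent
The proof in~\cite{ABG} has five steps. The chain map is made simplicial. It is transferred
to Euclidean space by an embeddability criterion of Pat\'ak and Tancer~\cite{PT}, which is
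where connectivity is used. The hypergraph Ramsey theorem makes the crossing numbers even.
A homological Hanani--Tutte theorem, proved by piping, removes the crossings. The result
then contradicts the homological van Kampen--Flores theorem.

\subsubsection{The case of continuous maps}

More is known when the chain map comes from a continuous map. Volovikov~\cite{volovikov}
extended the van Kampen--Flores theorem to homologically trivial maps into manifolds.
Goaoc et al.~\cite{heawood} reduced to that case and showed that if $\Delta_N^{(k)}$ embeds in
a $2k$-manifold, then $N$ is at most linear in $\beta_k$. This bound was improved by Pat\'ak and
Tancer~\cite{PT} and by Dzhenzher and Skopenkov~\cite{DS}, the latter building on work of Fulek
and Kyn\v{c}l~\cite{FK} on graphs. A recent preprint of Adiprasito and
Hakavuori~\cite[Appendix~D]{AH} obtains the bound conjectured by K\"uhnel. These results do not
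assume high connectivity, and the later ones give better bounds than ours. They are stated
for maps, however, and the applications to set systems require chain maps.

\subsubsection{Combinatorial background: parameters of set systems}

Let $\F$ be a set system in a topological space $X$, with the convention that
$\bigcap\emptyset=X$. Its \emph{homological shatter function} $\phi^{(h)}_\F(t)$ is the supremum
of the reduced Betti numbers $\tilde\beta_i(\bigcap\G)$ over $0\le i\le h$ and
$\G\subseteq\F$ with $|\G|\le t$. A \emph{Radon partition} of a set $S\subseteq X$ is a
partition into nonempty parts $S_1,S_2$ such that the members of $\F$ containing $S_1$ or
$S_2$ have a common point. The \emph{Radon number} is the least $r$ such that all $r$-point
sets have a Radon partition. The \emph{fractional Helly number} is the least $s$ such that for
every $\alpha>0$ there is $\gamma>0$ with the following property: if a fraction $\alpha$ of the
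$s$-tuples of a finite subfamily intersect, then a fraction $\gamma$ of its members have a
common point. These notions are used only in Corollary~\ref{c:fh}.

\subsection{Statement of the results}

Let $V_0,V_1,\dots,V_k$ be disjoint sets with $|V_0|=m$ and $|V_1|=\dots=|V_k|=3$. Let
$J_{k,m}$ be their join: the $k$-dimensional complex whose faces are the sets with at most
one vertex in each $V_j$.

\begin{theorem}\label{t:main}
Let $d\ge1$ and $b\ge0$ be integers, and put $k=\lceil d/2\rceil$ and $m=2^kb+3$. If $\M$ is a
topological $d$-manifold, possibly with boundary, and $\beta_k(\M)\le b$, then $J_{k,m}$ is not
a homological minor of $\M$.
\end{theorem}

\noindent
Since $J_{k,m}$ has $m+3k$ vertices, Theorem~\ref{t:ABG} follows with
\[ N(d,b)=2^kb+3k+2. \]
The connectivity assumption, which is relaxed but not removed in~\cite[Appendix~B]{ABG}, is
thus unnecessary. For $d=2$ our value of $m$ is optimal, as the graph
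$J_{1,2b+2}=K_{3,2b+2}$ embeds in a closed surface with $\beta_1=b$ (see~\cite{FK}).

\medskip

To prove Theorem~\ref{t:main} we work in $\M\times\M$, modulo the chains that miss the
diagonal. The star of each vertex $p\in V_0$ gives a cycle $Z_p$. A Borsuk--Ulam argument
shows that no $Z_p$ is a boundary, whereas counting dimensions shows that some $Z_p$ is.

Several ideas are borrowed. The induction in Lemma~\ref{l:ladder} is the classical
chain-level proof of the Borsuk--Ulam theorem, see Walker~\cite{walker}. Products of chain maps
are used for $\R^d$ in~\cite{hellyBetti}. For maps, Lemma~\ref{l:star} and
Equation~\eqref{eq:Z} together correspond to the ``non-triviality'' identity for octahedra
in~\cite{DS}. For $k=1$ that identity, and a rank argument for $K_{3,m}$, are in~\cite{FK}. Our
contribution is to get this identity from a Borsuk--Ulam argument relative to the complement
of the diagonal. This takes no general position and no homotopy of the drawing, so it
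applies to arbitrary chain maps.

\medskip

We add two by-products, which are not needed for Theorems~\ref{t:ABG} and~\ref{t:main}.

\begin{proposition}\label{p:odd}
For $k\ge0$, the cone over $J_{k,3}$ is not a homological minor of any topological
$(2k+1)$-manifold, with or without boundary.
\end{proposition}

\noindent
The second extends to all compact manifolds the fractional Helly theorem for slowly growing
homological shatter functions of~\cite{bin,ABG}. Call a set system \emph{polyhedral} if each
finite subfamily consists of subcomplexes of some triangulation of the ground set.

\begin{corollary}\label{c:fh}
For every compact $d$-manifold $\M$ there is a function $\Psi:\N\to\N$ tending to infinity
such that every set system $\F$ on $\M$ with $\phi_\F^{(\lceil d/2\rceil)}(t)\le\Psi(t)$ for all
large $t$ has finite fractional Helly number. If $\F$ is polyhedral, this number is at most $d+1$.
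\end{corollary}

\section{On homological minors}

This section contains the proofs of Theorem~\ref{t:main} and Proposition~\ref{p:odd}.
Attaching a collar $\partial\M\times[0,1)$ enlarges $\M$ without changing its homology, so we
assume that $\M$ is a $d$-manifold without boundary. Let $D\subseteq\M\times\M$ be the diagonal,
and consider the relative singular chain complex
\[ R_*=C_*(\M\times\M)\,/\,C_*\bigl((\M\times\M)\setminus D\bigr). \]
Exchanging the two factors induces an involution $c\mapsto\bar c$ of $R_*$, which commutes
with $\partial$. We use two textbook facts.

\begin{description}
\item[Cross product] (\cite[\S3.B]{hatcher}). The standard triangulation of a product of two
simplices gives a bilinear map $\times:C_i(\M)\times C_j(\M)\to C_{i+j}(\M\times\M)$ with
\[ \partial(c\times c')=\partial c\times c'+c\times\partial c'
\qquad\text{and}\qquad \overline{c\times c'}=c'\times c. \]
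The support of $c\times c'$ lies in the product of the supports of $c$ and $c'$. So
$c\times c'=0$ in $R_*$ when these supports are disjoint.

\item[Thom isomorphism] (\cite[\S VIII.11]{dold}, \cite[Chapter~6]{vick}). We have $H_i(R_*)=0$
for $i<d$, and $H_0(\M)\cong H_d(R_*)$. This isomorphism sends a point $x$ to the image
$\theta_x$ of the generator of $H_d(\M,\M\setminus\{x\})$ under the map $y\mapsto(x,y)$.
\end{description}

\subsection{A Borsuk--Ulam lemma at the diagonal}

A \emph{ladder} is a sequence $z_0,\dots,z_d$, with $z_i\in R_i$, for which there are chains
$c_i\in R_i$ satisfying
\[ \partial c_i=z_{i-1}\qquad\text{and}\qquad c_i+\bar c_i=z_i\qquad(1\le i\le d). \]
A sum of ladders is a ladder.

\begin{lemma}\label{l:ladder}
If $z_0,\dots,z_d$ is a ladder and $z_0$ is the sum of an odd number of points of $D$, then
$z_d$ is not a boundary in $R_*$.
\end{lemma}
\begin{proof}
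We first build a model ladder at each point $x\in\M$. Identify a neighborhood of $x$ with
$\R^d$ so that $x=0$, and let $g(y)=(-y,y)$. The map $g$ turns $y\mapsto-y$ into the exchange of
factors, and sends only the origin to $D$. Summing affine simplices over all choices of
signs, put
\[ z_i^x=g_\#\sum\,[0,\pm e_1,\dots,\pm e_i]
\qquad\text{and}\qquad
c_i^x=g_\#\sum\,[0,\pm e_1,\dots,\pm e_{i-1},e_i]. \]
Then $z_0^x=(x,x)$ and $c_i^x+\overline{c_i^x}=z_i^x$. Also $\partial c_i^x=z_{i-1}^x$, because the
facets omitting $0$ vanish in $R_*$ and those omitting $\pm e_j$ with $j<i$ cancel in pairs.

The simplices defining $z_d^x$ triangulate a ball around $0$, and the homotopy
$y\mapsto(-ty,y)$, $0\le t\le1$, keeps every $y\ne0$ off $D$. So $z_d^x$ represents $\theta_x$.
These symmetric cycles span $H_d(R_*)$, so the involution is the identity on $H_d(R_*)$.

\medskip

Now write $z_0=\sum_{x\in S}(x,x)$ with $|S|$ odd. The ladder $z_i'=z_i+\sum_{x\in S}z_i^x$, with
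chains $c_i'$, starts with $z_0'=0$. We claim that each $z_i'$ equals $s_i+\bar s_i$ for some
\emph{cycle} $s_i\in R_i$. Take $s_0=0$. For $1\le i\le d$ we have $H_{i-1}(R_*)=0$, so
$s_{i-1}=\partial f$ for some $f$. Then $s_i=c_i'+f+\bar f$ satisfies
\[ \partial s_i=z'_{i-1}+s_{i-1}+\bar s_{i-1}=0 \qquad\text{and}\qquad s_i+\bar s_i=z_i', \]
which proves the claim. As $s_d$ and $\bar s_d$ are homologous, $z_d'$ is a boundary. Hence
$z_d$ represents $\sum_{x\in S}\theta_x$. This class is nonzero, since a sum of an odd number of
points is nonzero in $H_0(\M)$.
\end{proof}

\subsection{Forbidden homological minors for manifolds}

We turn to Theorem~\ref{t:main}. Replacing $\M$ by $\M\times\R$ if $d$ is odd, we assume that
$d=2k$. Suppose that $a$ is a homological almost-embedding of $J_{k,m}$ into $\M$.

We write joins of faces by juxtaposition, so that $p\sigma=\{p\}\cup\sigma$, and we extend this
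notation multilinearly to chains. Let $P_j$ be the set of ordered pairs $(\sigma,\tau)$ of
disjoint faces that each consist of one vertex from each of $V_1,\dots,V_j$. In particular
$P_0=\{(\emptyset,\emptyset)\}$.

\begin{lemma}\label{l:star}
For every $p\in V_0$, the chain $Z_p=\sum_{(\sigma,\tau)\in P_k}a(p\sigma)\times a(p\tau)$ is not a
boundary in $R_*$.
\end{lemma}
\begin{proof}
For $0\le j\le k$ let $z_{2j}=\sum_{(\sigma,\tau)\in P_j}a(p\sigma)\times a(p\tau)$. Then
$z_{2k}=Z_p$, and $z_0=a(p)\times a(p)$ equals in $R_*$ the sum of $(x,x)$ over the odd number of
points $x$ of $a(p)$. By Lemma~\ref{l:ladder}, it suffices to complete these chains to a ladder.

Fix $j<k$ and write $V_{j+1}=\{u,v,w\}$. For disjoint sets $A,B\subseteq V_{j+1}$ of size at
most one, put
\[ \langle A,B\rangle=\sum_{(\sigma,\tau)\in P_j}a(p\sigma A)\times a(p\tau B). \]
The involution exchanges $\langle A,B\rangle$ and $\langle B,A\rangle$. Each term of
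$\partial\langle A,B\rangle$ comes from deleting one vertex from $p\sigma A$ or from $p\tau B$.
Deleting $p$ leaves two disjoint faces, so it contributes nothing in $R_*$. A term obtained by
deleting a vertex of $V_i$, with $1\le i\le j$, arises exactly twice, since the deleted vertex
can be either of the two vertices of $V_i$ that the other face does not use. Only the deletions
from $A$ and $B$ remain. Thus
\[ \partial\langle u,\emptyset\rangle=\langle\emptyset,\emptyset\rangle=z_{2j}
\qquad\text{and}\qquad
\partial\langle u,v\rangle=\langle u,\emptyset\rangle+\langle\emptyset,v\rangle, \]
and likewise after permuting $u,v,w$. Now set
\begin{equation}\label{eq:rungs}
c_{2j+1}=\langle u,\emptyset\rangle,\qquad
z_{2j+1}=\langle u,\emptyset\rangle+\langle\emptyset,u\rangle,\qquad
c_{2j+2}=\langle u,v\rangle+\langle w,v\rangle+\langle w,u\rangle.
\end{equation}
We get $\partial c_{2j+1}=z_{2j}$ and $c_{2j+1}+\bar c_{2j+1}=z_{2j+1}=\partial c_{2j+2}$. Finally,
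$c_{2j+2}+\bar c_{2j+2}$ is the sum over all six ordered pairs of distinct vertices of $V_{j+1}$,
which is $z_{2j+2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
We rewrite $Z_p$ as a sum of products of cycles. Identify a subset of $V_j$ with the sum of
its vertices. A join of subsets of even size of $V_0,\dots,V_k$ is then a $k$-cycle. For
$j\ge1$ write $V_j=\{u_j,v_j,w_j\}$, and observe that
\[ \sum_{x,y\in V_j,\ x\ne y}x\otimes y=(u_j+v_j)\otimes(u_j+w_j)+(u_j+w_j)\otimes(u_j+v_j). \]
For $I\subseteq\{1,\dots,k\}$ with complement $I^c$, let $O_I$ be the join of the chains $u_j+v_j$
for $j\in I$ and $u_j+w_j$ for $j\in I^c$. Multiplying the $k$ identities above gives
$\sum_{(\sigma,\tau)\in P_k}\sigma\otimes\tau=\sum_I O_I\otimes O_{I^c}$. So whenever
$\xi,\eta\subseteq V_0$ satisfy $\xi\cap\eta=\{p\}$, we have in $R_*$
\begin{equation}\label{eq:Z}
Z_p=\sum_{(\sigma,\tau)\in P_k}a(\xi\sigma)\times a(\eta\tau)
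=\sum_I a(\xi O_I)\times a(\eta O_{I^c}).
\end{equation}
The first equality holds because all the added terms come from pairs of disjoint faces.

\medskip

Fix $q\in V_0$. The subsets of even size of $V_0\setminus\{q\}$ form a vector space of dimension
$m-2>2^kb$. On this space, the linear map
\[ \xi\longmapsto\bigl([a(\xi O_I)]\bigr)_I\in H_k(\M)^{2^k} \]
therefore has some $\xi\neq0$ in its kernel. Pick $p\in\xi$ and let $\eta=\{p,q\}$. Each term on
the right of~\eqref{eq:Z} is now the product of a boundary and a cycle. So $Z_p$ is a boundary,
contradicting Lemma~\ref{l:star}.
\end{proof}

\subsection{A smaller minor in odd dimension}

\begin{proof}[Proof of Proposition~\ref{p:odd}]
Let $d=2k+1$ and let $a$ be a homological almost-embedding into $\M$ of the cone over $J_{k,3}$
with apex $u$. Write $V_0=\{p,p',q\}$, $\xi=\{p,p'\}$ and $\eta=\{p,q\}$. Build $z_0,\dots,z_{2k}$ as
in the proof of Lemma~\ref{l:star}. The first two formulas of~\eqref{eq:rungs} involve only one
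new vertex, so we can apply them with $j=k$ and the apex $u$ to complete a ladder. Rewriting
its last chain as in~\eqref{eq:Z} gives
\[ z_{2k+1}=\sum_I\Bigl(a(\xi O_Iu)\times a(\eta O_{I^c})+a(\xi O_I)\times a(\eta O_{I^c}u)\Bigr)
=\partial\sum_I a(\xi O_Iu)\times a(\eta O_{I^c}u), \]
contradicting Lemma~\ref{l:ladder}.
\end{proof}

\section{Consequences for topological set systems}

It remains to deduce Corollary~\ref{c:fh}. For a complex $K$, let $\mu(K)$ be the largest sum of
the dimensions of two disjoint faces. We use the following results on a \emph{finite} set system
$\G$. In (iii) and (iv), $K$ is not a homological minor of the ground set and
$\phi_\G^{(\dim K)}\le b$.

\begin{description}
\item[(i)] If $\G$ has Radon number $r$, then every subfamily with empty intersection contains
fewer than $r$ sets with empty intersection (Levi~\cite{levi}).
\item[(ii)] If $\G$ has Radon number at most $r$ and a fraction $\alpha>0$ of its $s$-tuples
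intersect, where $s=s(r)$, then a fraction $\gamma(r,\alpha)>0$ of its members have a common point
(Holmsen and Lee~\cite[Theorem~1.1]{HL}, applied to the convexity space generated by $\G$).
\item[(iii)] The Radon number of $\G$ is at most some $r_K(b)$
(Pat\'akov\'a~\cite[Proposition~3.7]{patakova}).
\item[(iv)] If $\G$ is polyhedral and a fraction $\alpha>0$ of its $(\mu(K)+1)$-tuples intersect,
then a fraction $\delta_K(b,\alpha)>0$ of its members have a common point (Goaoc, Holmsen and
Pat\'akov\'a~\cite[Theorem~1.6]{steppingUp}).
\end{description}

\noindent
The passage from bounded to slowly growing Betti numbers is a variant of the arguments with
graded parameters in~\cite{bin,ABG}. Polyhedrality serves only to match the setting in
which~(iv) is stated.

\begin{proof}[Proof of Corollary~\ref{c:fh}]
Theorem~\ref{t:main} for $d$ even, and Proposition~\ref{p:odd} for $d$ odd, give a forbidden
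homological minor $K$ of $\M$ with $\dim K=\lceil d/2\rceil$ and $\mu(K)=d$. For each fixed $b\ge1$,
the inequalities
\begin{equation}\label{eq:slow}
r_K(b)\,2^{r_K(b)}<t \qquad\text{and}\qquad \delta_K(b,1/b)\,t\ge b
\end{equation}
hold for all large $t$. Choose $\Psi$ tending to infinity so slowly that they hold with
$b=\Psi(t)$ for all large $t$.

\medskip

Let $S$ be a finite set that has no Radon partition with respect to some finite
$\G\subseteq\F$. Take $\G$ minimal, with size $t$ and Radon number $r$, so that $|S|<r$. By~(i),
each partition of $S$ is shown not to be Radon by fewer than $r$ members of $\G$. Minimality gives
$t\le r2^r$. By~(iii) and~\eqref{eq:slow} this fails for large $t$, so $t$ is bounded in terms of
$\F$. Moreover $|S|\le2^t$, as no two points of $S$ lie in exactly the same members of $\G$. The
finite subfamilies of $\F$ thus have uniformly bounded Radon numbers. Hence~(ii) applies to all
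of them with the same $s$ and $\gamma$, which proves the first assertion.

\medskip

Now let $\F$ be polyhedral and $\alpha>0$. Fix a large $t$ with $\Psi(t)\ge\max(s,2/\alpha)$.
Suppose that a fraction $\alpha$ of the $(d+1)$-tuples of a finite $\F'\subseteq\F$ intersect. We
may assume $|\F'|\ge t$, since otherwise one nonempty member is already a fraction $1/t$ of $\F'$.
In at least a fraction $\alpha/2$ of the $t$-element subfamilies of $\F'$, at least a fraction
$\alpha/2$ of the $(d+1)$-tuples intersect. By~(iv) and~\eqref{eq:slow}, each such subfamily
contains an intersecting $s$-tuple. So at least a fraction $\frac{\alpha}{2}\binom ts^{-1}$ of the
$s$-tuples of $\F'$ intersect, and we conclude by~(ii).
\end{proof}

\end{document}
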